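\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\gm}{{\mathfrak m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{colon}{10pt}{10pt}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent{\bf Proof: }}
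\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\ $\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Lee classes and Poincar\'e series\\[2mm]
on LCK manifolds with potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
Ornea and Verbitsky proved that the Lee classes of a compact
LCK manifold with potential, of complex dimension at least 3,
fill an open half-space in $H^1(M,\R)$. We give a short proof
in which the complex structure is never deformed. Starting
from an embedding of $M$ in a Hopf manifold, we write a
potential for each class of the half-space as an explicit
Poincar\'e series. The decomposition of $H^1(M)$ which
determines the half-space is proved along the way. The
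Vaisman case, due to Tsukada, is not needed as an
intermediate step.
\end{minipage}
}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Hermitian form $\omega$ on a complex manifold $M$ is
{\em locally conformally K\"ahler} (LCK) when
$d\omega=\theta\wedge\omega$ for some closed 1-form $\theta$,
its {\em Lee form}. Multiplying $\omega$ by $e^f$ adds $df$ to
$\theta$. A conformal class of LCK metrics therefore has a
well-defined {\em Lee class} $[\theta]\in H^1(M,\R)$, and one
may ask which classes occur on a given compact $M$.

The answer varies with $M$. An Inoue surface of type $S^0$ has
a single Lee class (Otiman, \cite{Ot}); other surfaces with
$b_1=1$ were examined by Apostolov and Dloussky in \cite{AD}.
Pan, Sheng and You recently showed that a non-zero Lee class
has positive degree for every Gauduchon metric (\cite{PSY}),
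which confines these classes to a half-space. For
{\em Vaisman manifolds}, those with parallel Lee form, Tsukada
proved that a whole open half-space is attained (\cite{Ts}).

Ornea and Verbitsky extended Tsukada's result to
{\em LCK manifolds with potential} of dimension at least 3
(\cite[Theorems 6.1 and 8.4]{OV4}; see also
\cite[Chapter 29]{OV5}). Writing $H^{1,0}(M)$ for the closed
holomorphic 1-forms, they showed that
\begin{equation}\label{eq:decomposition}
H^1(M,\C)=H^{1,0}(M)\oplus\overline{H^{1,0}(M)}\oplus\langle\theta\rangle,
\end{equation}
and that the Lee classes are the real classes whose
$\theta$-component is positive. Their proof has four stages.
\begin{enumerate}
\item A $\Z$-cover of $M$ is shown to be an algebraic cone,
by Riesz--Schauder theory and algebraic groups.
\item The decomposition \eqref{eq:decomposition} is deduced
from the harmonic theory of a Vaisman deformation of $M$.
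\item Tsukada's theorem is reproved, using the criterion of
Kamishima and Ornea \cite{KO}.
\item A sequence of complex structures isotopic to that of $M$
is shown to converge to one of Vaisman type. This allows the
Lee classes to be carried back to $M$.
\end{enumerate}

In this paper we prove the same theorem
(Theorem \ref{thm:main}) by writing the potentials down.
Present $M$ as $\tilde M/\langle A\rangle$, with
$\tilde M\subset\C^N\setminus 0$ and $A$ linear. The absolute
values of the eigenvalues of $A$ define a weighted version $s$
of the function $\log|z|$. A class in the half-space is given
by a number $a>0$ and a multivalued pluriharmonic function $h$.
For all small $\epsilon>0$, a potential for this class is
\begin{equation}\label{eq:intro}
\phi(z)=e^{-h(z)}\sum_{k\in\Z}
\frac{e^{a(s(A^kz)-k)}}{\cosh\big(\epsilon\, s(A^kz)\big)}.
\end{equation}
The sum is automorphic by construction. The denominator grows
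fast enough to make it converge, and varies slowly enough to
keep every term strictly plurisubharmonic.

Formula \eqref{eq:intro} is the new ingredient
(Section \ref{sec:series}). It takes the place of stages 3
and 4. The little that we need from stages 1 and 2 is proved
directly, by linear algebra on jets (Section \ref{sec:flow})
and by integration by parts (Section \ref{sec:hodge}). The
classes outside the half-space are excluded by an integral
identity which comes from \cite{OV4}, and whose one-line proof
we repeat.

We quote one result of LCK geometry: the embedding theorem of
\cite{OV1}, which is also an input of \cite{OV4}. Apart from
it, we use the Remmert--Stein theorem, Krull's intersection
theorem and classical Hodge theory.

\bigskip

\noindent{\bf Conventions:} Throughout, $(M,I)$ is a compact
connected complex manifold and $n=\dim_\C M\geq 2$. For a real
1-form $\alpha$ we put $\alpha^c:=-\alpha\circ I$, and for a
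function $d^cf:=(df)^c$. Thus $dd^cf=2i\,\partial\bar\partial f$,
and $\alpha\wedge\alpha^c$ is a semi-positive $(1,1)$-form which
vanishes only where $\alpha$ does. We write $\beta>0$ when a
real $(1,1)$-form $\beta$ is positive definite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{LCK manifolds with potential}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Potentials and pluriharmonic forms}

\begin{definition}
An LCK structure $(\omega,\theta)$ is {\bf with potential} if
the lift of $\omega$ to the universal cover is conformal to
$dd^c\phi$, where $\phi$ is a smooth positive function which
every deck transformation multiplies by a constant.
\end{definition}

For a closed real 1-form $\sigma$, let
\[
\Omega(\sigma):=\sigma\wedge\sigma^c-d\sigma^c.
\]
Differentiating, we find that
\begin{equation}\label{eq:Omega}
\Omega(\sigma)=\phi^{-1}dd^c\phi
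\qquad\text{whenever}\qquad \sigma=-d\log\phi.
\end{equation}
In particular, $\Omega(\sigma)$ has type $(1,1)$ and
$d\Omega(\sigma)=\sigma\wedge\Omega(\sigma)$.

\begin{claim}\label{claim:criterion}
A class in $H^1(M,\R)$ is the Lee class of an LCK structure
with potential if and only if it contains a form $\sigma$ with
$\Omega(\sigma)>0$. Such a class is non-zero.
\end{claim}

\pf The equivalence is \eqref{eq:Omega}, read on the universal
cover. If $\sigma$ were exact, $\phi$ would be a strictly
plurisubharmonic function on the compact manifold $M$. \epf

\begin{definition}
A real 1-form $\alpha$ is {\bf pluriharmonic} if
$d\alpha=d\alpha^c=0$, that is, if $\alpha+i\alpha^c$ is a closed
holomorphic 1-form. We denote the space of such forms on $M$ by
$\calp$.
\end{definition}

Pluriharmonic functions on $M$ are constant, so $\calp$ embeds
in $H^1(M,\R)$. Its complexification is
$H^{1,0}(M)\oplus\overline{H^{1,0}(M)}$.

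\subsection{The embedding in a Hopf manifold}\label{sub:setting}

\begin{theorem}[{\cite[Theorem 3.4]{OV1}, \cite[Chapter 13]{OV5}}]
\label{thm:embedding}
If $M$ admits an LCK structure with potential and $n\geq 3$,
then $M$ is biholomorphic to a submanifold of
$(\C^N\setminus 0)/\langle A\rangle$, for some
$A\in\mathrm{GL}(N,\C)$ with all eigenvalues of absolute value
$>1$.\footnote{In \cite{OV1} the potential is required to be
proper, which amounts to its being defined on a $\Z$-cover.
This loses nothing: the condition $\Omega(\sigma)>0$ is open,
so $[\sigma]$ can be made rational.}
\end{theorem}

Fix such an embedding, and let $\tilde M$ be a connected
component of the preimage of $M$ in $\C^N\setminus 0$. Being a
complex submanifold of $\C^N\setminus 0$ of positive dimension,
$\tilde M$ is not compact, so its stabilizer in
$\langle A\rangle$ is non-trivial. After replacing $A$ by a
positive power, we are in the following situation, which is
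kept for the rest of the paper:
\begin{quote}
$\tilde M$ is a closed, connected, $A$-invariant complex
submanifold of $\C^N\setminus 0$, and
$\pi:\tilde M\to M=\tilde M/\langle A\rangle$ is the quotient map.
\end{quote}

Using a partition of unity, choose a smooth function $v$ on
$\tilde M$ with $v\circ A=v-1$. The form $dv$ descends to $M$,
and its class
\[
\tau:=[dv]\in H^1(M,\R)
\]
does not depend on $v$. If a 1-form on $M$ lifts to an exact
form $du$, then $u\circ A-u$ is a constant $c$, and $u+cv$
descends to $M$. Hence
\begin{equation}\label{eq:kernel}
\ker\big(\pi^*:H^1(M,\R)\to H^1(\tilde M,\R)\big)=\R\tau.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A holomorphic flow on the cover}\label{sec:flow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Choose coordinates in which $A$ is in Jordan form, with
diagonal entries $\lambda_1,\dots,\lambda_N$, and set
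\[
\rho_t(z):=\big(|\lambda_1|^tz_1,\dots,|\lambda_N|^tz_N\big),
\qquad t\in\C.
\]
This action of $\C$ commutes with $A$. The next lemma is a form
of the known principle that a singularity with a contracting
automorphism is quasi-homogeneous (compare \cite{OV2},
\cite[Theorem 5.5]{OV4} and \cite{Mo}).

\begin{lemma}\label{lem:flow}
Every $\rho_t$ preserves $\tilde M$.
\end{lemma}

\pf By the Remmert--Stein theorem (\cite[\S II.8.2]{D}), an
analytic subset of $\C^N\setminus 0$ of pure positive dimension
has analytic closure in $\C^N$. So $X:=\tilde M\cup\{0\}$ is
analytic. Let $J$ be its ideal in the local ring $(\calo,\gm)$
of holomorphic germs at $0\in\C^N$.

On the finite-dimensional space $\calo/\gm^k$, the generalized
eigenspace of $A^*$ with eigenvalue $\nu$ is spanned by the
monomials $z^m$ with $\lambda^m=\nu$. The operator $\rho_t^*$
acts on it as the scalar $|\nu|^t$. Hence $\rho_t^*$ preserves
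every $A^*$-invariant subspace of $\calo/\gm^k$, including the
image of $J$. By Krull's intersection theorem,
\[
\rho_t^*J\subset\bigcap_k(J+\gm^k)=J.
\]
Thus $\rho_t$ maps a neighbourhood of $0$ in $X$ into $X$. For
any $z\in X$ and large $k$, this gives
$\rho_tz=A^k\rho_tA^{-k}z\in X$. \epf

Following the construction of \cite{GO} and \cite{OV3}, define
$s:\C^N\setminus 0\to\R$ by
\[
\big|\rho_{-s(z)}z\big|=1.
\]
Since all $|\lambda_j|>1$, this equation has a unique solution,
which is smooth by the implicit function theorem. With
$w:=\min_j\log|\lambda_j|>0$, we have
\begin{equation}\label{eq:s}
s\circ\rho_t=s+\operatorname{Re}t,
\qquad
|s(z)|\leq w^{-1}\big|\log|z|\big|.
\end{equation}
Let $E$ and $R=IE$ be the generators of the real flows $\rho_t$
and $\rho_{it}$, $t\in\R$, and let $\Sigma$ be the complex line
field they span. The forms
\[
ds,\qquad \eta:=d^cs,\qquad \omega_0:=d\eta
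\]
are $\rho$-invariant, and $ds(E)=\eta(R)=1$, $ds(R)=\eta(E)=0$.

\begin{claim}\label{claim:omega0}
The form $\omega_0$ is semi-positive, with kernel $\Sigma$.
\end{claim}

\pf Cartan's formula gives $i_E\omega_0=i_R\omega_0=0$. By
invariance, it remains to check positivity on the complement
$\ker ds\cap\ker\eta$ of $\Sigma$ at points of the unit sphere.
This complement is the complex tangent space of the sphere.
Since $s$ is a defining function of the unit ball, $dd^cs$
restricts there to a positive multiple of $dd^c|z|^2$. \epf

By Lemma \ref{lem:flow}, $\Sigma$ is tangent to $\tilde M$, so
all these objects restrict to $\tilde M$ with the same
properties. The hypersurface
\[
S:=\tilde M\cap\{s=0\}
\]
is smooth and compact, and $(t,x)\mapsto\rho_tx$ is a
diffeomorphism $\R\times S\to\tilde M$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pluriharmonic forms and the first cohomology}\label{sec:hodge}
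%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
A form on $\tilde M$ is {\bf basic} if it is $\rho$-invariant
and its contractions with $E$ and $R$ vanish.
\end{definition}

The form $\omega_0$ is basic. Basic forms are stable under $d$,
wedge products and $\alpha\mapsto\alpha^c$, and they vanish in
degrees above $2n-2$. In particular,
\begin{equation}\label{eq:parts}
d(\eta\wedge\gamma)=-\eta\wedge d\gamma
\qquad\text{for every basic $(2n-3)$-form $\gamma$.}
\end{equation}

The following is, in essence, Tachibana's theorem on harmonic
1-forms of Sasakian manifolds (\cite{Ta}; see \cite{Ka} for
Vaisman manifolds). We include the proof.

\begin{proposition}\label{prop:hodge}
Every class in $H^1(\tilde M,\R)$ contains exactly one basic
pluriharmonic form.
\end{proposition}

\pstep We find a basic representative. Write $TS=\R R\oplus H$,
where $H:=\ker\eta|_{TS}$ is a complex bundle of rank $n-1$ with
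Hermitian form $\omega_0$. Give $S$ the metric
$\eta\otimes\eta+\omega_0(\cdot,I\cdot)$, and orient it by
$\eta\wedge\omega_0^{n-1}$. Let $\alpha$ be the harmonic form on
$S$ representing the given class in
$H^1(\tilde M,\R)=H^1(S,\R)$.

The flow of $R$ consists of isometries homotopic to the
identity, so it preserves $\alpha$. By Cartan's formula,
$\alpha(R)$ is constant. Since $\omega_0^{n-1}$ is exact,
\[
\alpha(R)\int_S\eta\wedge\omega_0^{n-1}
=\int_S\alpha\wedge\omega_0^{n-1}=0.
\]
Hence $\alpha(R)=0$, and the pullback of $\alpha$ to
$\tilde M=\R\times S$ is basic. We denote it by $\alpha$ as well.

\step{2} We show that $\beta:=d\alpha^c$ vanishes. This form is
basic, and it has type $(1,1)$ because $\alpha$ is closed. So it
suffices to show that the eigenvalues $b_1,\dots,b_{n-1}$ of
$\beta|_H$ with respect to $\omega_0$ are zero.

On $S$, the form $*\alpha$ is a non-zero constant multiple of
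$\eta\wedge\alpha^c\wedge\omega_0^{n-2}$. By \eqref{eq:parts},
the equation $d{*\alpha}=0$ reads
$\eta\wedge\beta\wedge\omega_0^{n-2}=0$, that is, $\sum b_j=0$.
This settles the case $n=2$. For $n\geq 3$, apply
\eqref{eq:parts} and Stokes' theorem with
$\gamma=\alpha^c\wedge\beta\wedge\omega_0^{n-3}$:
\[
0=\int_S\eta\wedge\beta^2\wedge\omega_0^{n-3}
=\int_S\frac{(\sum b_j)^2-\sum b_j^2}{(n-1)(n-2)}\;
\eta\wedge\omega_0^{n-1}.
\]
As $\sum b_j=0$, all $b_j$ vanish.

\step{3} Two basic pluriharmonic representatives differ by
$du$, where $u$ is pluriharmonic and constant on the orbits of
$\rho$. Each orbit meets the compact set $S$, so $u$ attains its
maximum and is constant. \epf

\begin{corollary}\label{cor:span}
Every $\xi\in H^1(M,\R)$ can be written as
$\xi=[\alpha]+a\tau$, where $a\in\R$, $\alpha\in\calp$ and
$\pi^*\alpha$ is basic.
\end{corollary}

\pf The biholomorphism $A$ commutes with $\rho$ and fixes
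$\pi^*\xi$. By uniqueness, it fixes the basic pluriharmonic
representative of $\pi^*\xi$, which is therefore $\pi^*\alpha$
for some $\alpha\in\calp$. Now apply \eqref{eq:kernel} to
$\xi-[\alpha]$. \epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{LCK potentials as Poincar\'e series}\label{sec:series}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When $A$ is diagonal, $s\circ A=s+1$, so the form
$\alpha-a\,ds$ descends to $M$. This is how Lee forms are
obtained in the Vaisman case (\cite{Ts},
\cite[Theorem 8.3]{OV4}). For general $A$ the function $e^{as}$
is not automorphic. We correct this by damping it and summing
over the deck group.

\begin{theorem}\label{thm:series}
Let $\alpha\in\calp$ be such that $\pi^*\alpha$ is basic, and
let $a>0$. Then the class $[\alpha]+a\tau$ contains a form
$\sigma$ with $\Omega(\sigma)>0$.
\end{theorem}

\pstep We work on $\tilde M$ and write $\alpha$ for
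$\pi^*\alpha$. We claim that for small $\epsilon>0$ the function
\[
f:=\frac{e^{as}}{\cosh(\epsilon s)}
\qquad\text{satisfies}\qquad
\Omega(\alpha-d\log f)>0.
\]
For real constants $p,q$, consider the $\rho$-invariant form
\[
\Omega_{p,q}:=p\,\omega_0+(\alpha-p\,ds)\wedge(\alpha-p\,ds)^c
+q\,ds\wedge d^cs.
\]
The form $\Omega_{a,0}$ is a sum of two semi-positive terms. The
first is positive on vectors outside $\Sigma$
(Claim \ref{claim:omega0}). The second restricts to
$a^2ds\wedge d^cs>0$ on $\Sigma$, because $\alpha$ is basic.
Hence $\Omega_{a,0}>0$. For all $(p,q)$ in a neighbourhood $U$
of $(a,0)$ we then have $\Omega_{p,q}>0$ at the points of the
compact set $S$, and so, by invariance, on all of $\tilde M$.

Now $\log f=g(s)$, where $g(t)=at-\log\cosh(\epsilon t)$. Since
$d\alpha^c=0$, we have pointwise
\[
\Omega(\alpha-d\log f)=\Omega_{g'(s),\,g''(s)}.
\]
Moreover $|g'-a|\leq\epsilon$ and $|g''|\leq\epsilon^2$ on $\R$.
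For small $\epsilon$ the pair $(g',g'')$ thus stays in $U$, which
proves the claim. Fix such an $\epsilon$.

\step{2} We show that the series
\[
\Psi:=\sum_{k\in\Z}e^{-ak}f\circ A^k
\]
converges, with all derivatives, uniformly on every compact set
$K\subset\C^N\setminus 0$. Put $B:=\rho_{-1}A$ and
$s_k:=s\circ B^k$. By \eqref{eq:s}, $s\circ A^k=k+s_k$, so the
$k$-th term is
\begin{equation}\label{eq:term}
\frac{e^{as_k}}{\cosh\big(\epsilon(k+s_k)\big)}.
\end{equation}
The eigenvalues of $B$ have absolute value 1, so $\|B^k\|$ and
$\|B^{-k}\|$ grow at most polynomially in $|k|$. By
\eqref{eq:s} again, $|s_k|\leq C\log(2+|k|)$ on $K$.

To bound the derivatives of $s_k$ at $z\in K$, take the constant
$c:=s_k(z)$ and write $s_k=c+s\circ(\rho_{-c}B^k)$. The linear
map $\rho_{-c}B^k$ has polynomially bounded norm, because
$|c|\leq C\log(2+|k|)$. It sends $z$ to the unit sphere, where
each derivative of $s$ is bounded. So each derivative of $s_k$ is
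bounded on $K$ by a polynomial in $|k|$.

The function $1/\cosh(\epsilon t)$ and each of its derivatives
are $O(e^{-\epsilon|t|})$. Consequently \eqref{eq:term} and each
of its derivatives are bounded on $K$ by $e^{-\epsilon|k|}$ times
a polynomial in $|k|$. This gives the convergence.

\step{3} The function $\Psi$ is smooth and positive, and
$\Psi\circ A=e^a\Psi$. So $-a^{-1}\log\Psi$ can serve as the
function $v$ defining $\tau$, and
\[
\sigma:=\alpha-d\log\Psi
\]
descends to a form on $M$ in the class $[\alpha]+a\tau$.

Write $\alpha=dh$ locally. Since $A^*\alpha=\alpha$, pulling
back Step 1 by $A^k$ gives
$\Omega\big(\alpha-d\log(f\circ A^k)\big)>0$. By
\eqref{eq:Omega}, this says that $e^{-h}\cdot(f\circ A^k)$ is
strictly plurisubharmonic. Summing with the weights $e^{-ak}$,
we see that $e^{-h}\Psi$ is strictly plurisubharmonic, that is,
$\Omega(\sigma)>0$. \epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
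\section{The set of Lee classes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An integral obstruction}

The next computation is the one in
\cite[Proposition 8.1]{OV4}. We allow semi-positive forms, so
that it also covers the boundary of the half-space, where the
obstruction goes back to Vaisman \cite{Va}.

\begin{lemma}\label{lem:stokes}
Let $\xi$ be the Lee class of an LCK structure on $M$, and let
$\sigma$ be a form in the class $(1-n)\xi$. If
$\Omega(\sigma)$ is semi-positive, then $\Omega(\sigma)=0$.
\end{lemma}

\pf Rescale the LCK form $\omega$ so that its Lee form is
$\sigma/(1-n)$. Then $d\omega^{n-1}=-\sigma\wedge\omega^{n-1}$, and
\[
d(\sigma^c\wedge\omega^{n-1})
=(d\sigma^c+\sigma^c\wedge\sigma)\wedge\omega^{n-1}
=-\Omega(\sigma)\wedge\omega^{n-1}.
\]
The trace of the semi-positive form $\Omega(\sigma)$ thus has
zero integral. \epf

\subsection{The half-space of Lee classes}

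\begin{theorem}\label{thm:main}
Let $(M,\omega,\theta)$ be a compact LCK manifold with potential,
$\dim_\C M\geq 3$. Then $H^1(M,\R)=\calp\oplus\R[\theta]$;
equivalently, \eqref{eq:decomposition} holds. Let
$\mu:H^1(M,\R)\to\R$ be a linear map with $\mu(\calp)=0$ and
$\mu([\theta])>0$. For $\xi\in H^1(M,\R)$, the following are
equivalent:
\begin{description}
\item[(i)] $\mu(\xi)>0$;
\item[(ii)] $\xi$ is the Lee class of an LCK structure with
potential on $M$;
\item[(iii)] $\xi$ is the Lee class of an LCK structure on $M$.
\end{description}
\end{theorem}

\pstep Suppose that a Lee class is represented by
$\alpha\in\calp$. Then $\sigma:=(1-n)\alpha$ has
$\Omega(\sigma)=\sigma\wedge\sigma^c\geq 0$, and
Lemma \ref{lem:stokes} gives $\alpha=0$. Since $[\theta]\neq 0$
(Claim \ref{claim:criterion}), we get $[\theta]\notin\calp$. By
Corollary \ref{cor:span}, $\calp$ has codimension at most 1.
Therefore $H^1(M,\R)=\calp\oplus\R[\theta]$.

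In particular $b_1(M)$ is odd, so $M$ has no K\"ahler metric and
$0$ is not a Lee class either. Thus $\calp$ contains no Lee class.

\step{2} Write $\xi=[\alpha]+a\tau$ as in
Corollary \ref{cor:span}.
\begin{itemize}
\item If $a>0$, then (ii), and hence (iii), holds by
Theorem \ref{thm:series} and Claim \ref{claim:criterion}.
\item If $a=0$, then (iii) fails by Step 1.
\item If $a<0$, Theorem \ref{thm:series} provides a form $\sigma$
in the class $(1-n)\xi$ with $\Omega(\sigma)>0$. Then (iii) fails
by Lemma \ref{lem:stokes}.
\end{itemize}
So each of (ii) and (iii) is equivalent to $a>0$. Finally,
$\mu(\xi)=a\,\mu(\tau)$, and the case $\xi=[\theta]$ shows that
$\mu(\tau)>0$. Hence (i) is equivalent to $a>0$ too. \epf

\begin{remark}
The hypothesis $n\geq 3$ was needed only to invoke
Theorem \ref{thm:embedding}. The proof applies unchanged to LCK
surfaces with potential which embed in a linear Hopf manifold.
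\end{remark}

{\small
\begin{thebibliography}{OV5}

\bibitem[AD]{AD} V. Apostolov, G. Dloussky, {\em On the Lee classes
of locally conformally symplectic complex surfaces}, J. Symplectic
Geom. {\bf 16} (2018), 931--958.

\bibitem[D]{D} J.-P. Demailly, Complex analytic and differential
geometry, online book, Institut Fourier, Grenoble.

\bibitem[GO]{GO} P. Gauduchon, L. Ornea, {\em Locally conformally
K\"ahler metrics on Hopf surfaces}, Ann. Inst. Fourier {\bf 48}
(1998), 1107--1127.

\bibitem[KO]{KO} Y. Kamishima, L. Ornea, {\em Geometric flow on
compact locally conformally K\"ahler manifolds}, Tohoku Math. J.
{\bf 57} (2005), 201--221.

\bibitem[Ka]{Ka} T. Kashiwada, {\em On V-harmonic forms in compact
locally conformal K\"ahler manifolds with the parallel Lee form},
Kodai Math. J. {\bf 3} (1980), 70--82.

\bibitem[Mo]{Mo} K. Morvan, {\em Singularities admitting contracting
automorphisms}, arXiv:2412.11583.

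\bibitem[OV1]{OV1} L. Ornea, M. Verbitsky, {\em Locally conformal
K\"ahler manifolds with potential}, Math. Ann. {\bf 348} (2010),
25--33.

\bibitem[OV2]{OV2} L. Ornea, M. Verbitsky, {\em Topology of locally
conformally K\"ahler manifolds with potential}, Int. Math. Res. Not.
(2010), 717--726.

\bibitem[OV3]{OV3} L. Ornea, M. Verbitsky, {\em Locally conformally
K\"ahler metrics obtained from pseudoconvex shells}, Proc. Amer.
Math. Soc. {\bf 144} (2016), 325--335.

\bibitem[OV4]{OV4} L. Ornea, M. Verbitsky, {\em Lee classes on LCK
manifolds with potential}, Tohoku Math. J. {\bf 76} (2024),
105--125. Statement numbers refer to arXiv:2112.03363.

\bibitem[OV5]{OV5} L. Ornea, M. Verbitsky, Principles of locally
conformally K\"ahler geometry, Progress in Math., Birkh\"auser,
2024. arXiv:2208.07188.

\bibitem[Ot]{Ot} A. Otiman, {\em Morse--Novikov cohomology of locally
conformally K\"ahler surfaces}, Math. Z. {\bf 289} (2018), 605--628.

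\bibitem[PSY]{PSY} C. Pan, L. Sheng, H. You, {\em Weight-degree
positivity for strict locally conformally K\"ahler manifolds},
arXiv:2612.01497.

\bibitem[Ta]{Ta} S. Tachibana, {\em On harmonic tensors in compact
Sasakian spaces}, T\^ohoku Math. J. {\bf 17} (1965), 271--284.

\bibitem[Ts]{Ts} K. Tsukada, {\em Holomorphic forms and holomorphic
vector fields on compact generalized Hopf manifolds}, Compositio
Math. {\bf 93} (1994), 1--22.

\bibitem[Va]{Va} I. Vaisman, {\em On locally and globally conformal
K\"ahler manifolds}, Trans. Amer. Math. Soc. {\bf 262} (1980),
533--542.

\end{thebibliography}
}

\end{document}
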